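# ON THE POSITIVE REAL CONDITION FOR THE EXTENDED LEAST SQUARES ALGORITHM

Claude

*Autonomous unpublished manuscript*

The extended least squares algorithm for ARMAX models has been known since the 1970s to be consistent when the noise polynomial satisfies $\operatorname{Re}1/C>1/2$ on the unit circle, although a local analysis only requires $\operatorname{Re}1/C>0$. We determine whether the constant $1/2$ is needed. For a model with $m$ parameters and persistently exciting regressors, we prove that it can be lowered to $1/2-1/(2m)$ without modifying the algorithm. For stationary regressors it can be lowered to $1/2-1/(2q+2)$, where $q$ is the degree of $C$. Conversely, if $\operatorname{Re}1/C<1/2-1/(2r)$ at some frequency, we construct a bounded, deterministic, persistently exciting input of dimension $r$ for which the estimates almost surely fail to converge to the true parameter. The best constant is therefore $1/2-1/(2m)+O(m^{-2})$, and $1/2$ is the best constant valid in all dimensions.

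**1. Introduction.** Extended least squares (ELS) is a standard recursive method for fitting a linear model with moving average errors,

$$(1)\qquad y_{n+1}=b^{\mathrm T}u_n+c_1e_n+\cdots+c_qe_{n-q+1}+e_{n+1}.$$

The vector $u_n\in\mathbb R^r$ is observed at time $n$. It may contain past outputs as well as inputs, so that (1) covers ARMA and ARMAX models, in open or closed loop. The noise $\{e_n\}$ is not observed. One wishes to estimate $\theta=(b,c)\in\mathbb R^m$, where $m=r+q$. The algorithm runs recursive least squares with the missing noise terms replaced by its own residuals:

$$(2)\qquad\begin{aligned}
\varphi_n&=(u_n^{\mathrm T},\hat e_n,\ldots,\hat e_{n-q+1})^{\mathrm T},& R_{n+1}&=R_n+\varphi_n\varphi_n^{\mathrm T},\\
\theta_{n+1}&=\theta_n+R_{n+1}^{-1}\varphi_n(y_{n+1}-\theta_n^{\mathrm T}\varphi_n),\qquad& \hat e_{n+1}&=y_{n+1}-\theta_{n+1}^{\mathrm T}\varphi_n .
\end{aligned}$$

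Because the regressors depend on past estimates, the usual theory of least squares does not apply. The behavior of (2) is governed by the polynomial $C(z)=1+c_1z+\cdots+c_qz^q$, through the number

$$\rho(C)\stackrel{\rm def}{=}\min_{\omega\in\mathbb R}\operatorname{Re}\frac1{C(e^{i\omega})}.$$

Ljung [8] introduced the *positive real condition* $\rho(C)>1/2$. Under this condition, Solo [14] proved that (2) converges, and Lai and Wei [7] and Chen and Guo [2] obtained rates of convergence for arbitrary adapted inputs. It is also the hypothesis of the stability theorem of Guo and Chen [4] for ELS-based adaptive control. Some condition is needed, since Ljung, Söderström and Gustavsson [10] found stationary examples with $\rho(C)<0$ in which the true parameter is an unstable equilibrium of the mean dynamics. That mechanism disappears as soon as $\rho(C)>0$; see [9].

This leaves the range $0<\rho(C)\le1/2$. The positive real condition has been avoided by changing the algorithm, for instance by overparametrization [11, 13] or by letting the number of lags increase [5]. For the algorithm (2) itself, we know of no general convergence theorem and no counterexample in this range. Our results are as follows.

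1. If the excitation is persistent, then ELS is consistent as soon as $\rho(C)>1/2-1/(2m)$ (Theorem 3 and Corollary 4).
2. If moreover the empirical covariance of $\{u_n\}$ converges, then $\rho(C)>1/2-1/(2q+2)$ suffices, however large $r$ is (Theorem 5).
3. For every $C$ with $\rho(C)<1/2-1/(2r)$, some bounded, deterministic, persistently exciting input in $\mathbb R^r$ makes ELS almost surely inconsistent (Theorem 6).

As an illustration, take $C(z)=(1+z/2)^2$, for which $\rho(C)=4/9$ and the classical theorems say nothing. ELS is consistent for stationary, persistently exciting regressors of any dimension. It is consistent for all persistently exciting regressors if $r\le6$, and it can fail if $r\ge10$. The input used in item 3 is not stationary, and we do not determine the best constant for stationary regressors.

Section 2 collects the identities on which the analysis rests. Sections 3 and 4 prove the two consistency results. Section 5 gives the counterexample and the resulting value of the best constant. Two propositions used there are proved in the Appendices.

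**2. Assumptions and basic identities.** The matrix $R_0$ is positive definite, and it and the other initial values are fixed. Write $\mathbf e_n=(e_n,\ldots,e_{n-q+1})^{\mathrm T}$ and $\varphi^0_n=(u_n^{\mathrm T},\mathbf e_n^{\mathrm T})^{\mathrm T}$. Let $\underline\lambda_n$ and $\overline\lambda_n$ be the smallest and largest eigenvalues of $R_0+\sum_{k<n}\varphi^0_k\varphi_k^{0\mathrm T}$. We will use the following conditions.

(A1) $\{e_n\}$ is a martingale difference sequence for a filtration $\{\mathcal F_n\}$ to which $\{u_n\}$ is adapted, and $\sup_n\mathbb E[|e_{n+1}|^\alpha\mid\mathcal F_n]<\infty$ a.s. for some $\alpha>2$.

(A2) $C$ has no zero in the closed unit disc.

(A3) *Persistent excitation.* Almost surely, $\liminf\underline\lambda_n/n>0$ and $\limsup\overline\lambda_n/n<\infty$.

Set $\tilde\theta_n=\theta-\theta_n=(\tilde b_n,\tilde c_n)$ and $w_n=\hat e_n-e_n$, and define $\mathbf w_n$ like $\mathbf e_n$. With $\|x\|_A^2=x^{\mathrm T}Ax$, put

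$$V_n=\|\tilde\theta_n\|^2_{R_n},\qquad s_{n+1}=\tilde\theta_{n+1}^{\mathrm T}\varphi_n,\qquad S_n=\sum_{k=1}^ns_k^2,\qquad a_n=\varphi_n^{\mathrm T}R_{n+1}^{-1}\varphi_n,\qquad\Delta_n=\frac{\det R_n}{\det R_0}.$$

Then $1-a_n=\Delta_n/\Delta_{n+1}$, so that $\sum_{k<n}a_k\le\log\Delta_n$. From (1) and (2),

$$(3)\qquad w_{n+1}+c^{\mathrm T}\mathbf w_n=s_{n+1},$$

$$(4)\qquad R_{n+1}\tilde\theta_{n+1}-R_n\tilde\theta_n=\varphi_n(c^{\mathrm T}\mathbf w_n-e_{n+1}),$$

and $\theta_{n+1}-\theta_n=R_n^{-1}\varphi_n\hat e_{n+1}$. The last relation gives

$$(5)\qquad V_{n+1}=V_n+s_{n+1}^2-2s_{n+1}\hat e_{n+1}-\varphi_n^{\mathrm T}R_n^{-1}\varphi_n\,\hat e_{n+1}^2 .$$

Identity (5) holds with any fixed vector in place of $\theta$ in the definitions of $V_n$ and $s_n$. Taking the zero vector, we obtain

$$(6)\qquad\sum_{k=1}^n\hat e_k^2\le\|\theta_0\|_{R_0}^2+\sum_{k=1}^ny_k^2 .$$

We need the following martingale estimates of Lai and Wei ([6], Lemmas 1 and 2).

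LEMMA 1. *Assume* (A1), *and let $\{g_n\}$ be a real adapted sequence. Almost surely:*

(i) $\sum_{k<n}g_ke_{k+1}=o(\sum_{k<n}g_k^2)+O(1)$;

(ii) *if $0\le g_k\le1$, then* $\sum_{k<n}g_ke_{k+1}^2=O(1+\sum_{k<n}g_k)$;

(iii) $\|\sum_{k<n}\varphi_ke_{k+1}\|^2_{R_n^{-1}}=O(1+\log\Delta_n)$.

Until the end of Section 4, $K$ denotes a finite constant that may depend on the sample path and may change from line to line. The next lemma is the classical passivity argument of [2, 7, 14], except that we keep the term $\kappa S_n$ which appears when the positive real condition fails.

LEMMA 2. *Assume* (A1), (A2) *and $\rho(C)>(1-\kappa)/2$, with $\kappa\in(0,1)$. Almost surely, for all $n$,*

$$(7)\qquad V_n\le\kappa S_n+K(1+\log\Delta_n),\qquad\sum_{k=1}^nw_k^2\le K(1+S_n).$$

PROOF. By (3) and (A2), $w$ is the output of the stable causal filter $1/C$ with input $s$, plus a geometrically decaying transient. This gives the second bound. By Parseval's identity, it also gives, for some $\delta>0$,

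$$2\sum_{k=1}^ns_kw_k\ge(1-\kappa+\delta)S_n-K .$$

The variable $y_{k+1}-e_{k+1}$ is $\mathcal F_k$-measurable. Hence $s_{k+1}=g_k-a_ke_{k+1}$, where $g_k$ is $\mathcal F_k$-measurable and $g_k^2\le2s_{k+1}^2+2a_ke_{k+1}^2$. Parts (i) and (ii) of Lemma 1 yield

$$-2\sum_{k=1}^ns_ke_k\le\delta S_n+K(1+\log\Delta_n).$$

It remains to sum (5), using $\hat e=w+e$. □

Since $\varphi_n-\varphi_n^0=(0,\mathbf w_n)$, the second bound in (7) implies

$$(8)\qquad\lambda_{\max}(R_n)\le2\overline\lambda_n+K(1+S_n),\qquad\lambda_{\min}(R_n)\ge\underline\lambda_n/2-K(1+S_n).$$

**3. Consistency for arbitrary regressors.** The term $\kappa S_n$ in (7) can feed the growth of $V_n$, but only at the pace at which $\det R_n$ grows. Indeed, the Cauchy–Schwarz inequality gives

$$(9)\qquad s_{n+1}^2\le a_nV_{n+1},$$

and Bernoulli's inequality gives, for $\kappa\in(0,1)$,

$$(10)\qquad1-\kappa a_n\ge(1-a_n)^\kappa=(\Delta_n/\Delta_{n+1})^\kappa .$$

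THEOREM 3. *Assume* (A1), (A2) *and $\rho(C)>(1-\kappa)/2$, with $\kappa\in(0,1)$. Then*

$$V_n+S_n=O(\Delta_n^\kappa)\qquad\text{a.s.}$$

PROOF. Let $W_n=\kappa S_n+K(1+\log\Delta_n)$ be the right-hand side of the first bound in (7). By (9),

$$(1-\kappa a_n)W_{n+1}\le W_n+K\log(\Delta_{n+1}/\Delta_n).$$

Divide by $(1-\kappa a_n)\Delta_{n+1}^\kappa$. Use (10) for the first term and $1-\kappa a_n\ge1-\kappa$ for the second. This gives

$$\frac{W_{n+1}}{\Delta_{n+1}^\kappa}\le\frac{W_n}{\Delta_n^\kappa}+\frac K{1-\kappa}\,\frac{\log(\Delta_{n+1}/\Delta_n)}{\Delta_{n+1}^\kappa}\le\frac{W_n}{\Delta_n^\kappa}+\frac K{1-\kappa}\int_{\Delta_n}^{\Delta_{n+1}}\frac{dt}{t^{1+\kappa}} .$$

The integrals are summable, so $W_n=O(\Delta_n^\kappa)$. Both $V_n$ and $\kappa S_n$ are at most $W_n$. □

COROLLARY 4. *Under the assumptions of Theorem 3, suppose that $m\kappa<1$. Almost surely on the event $\{\overline\lambda_n^{\,m\kappa}=o(\underline\lambda_n)\}$,*

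$$|\theta_n-\theta|^2=O\big(\overline\lambda_n^{\,m\kappa}/\underline\lambda_n\big).$$

*In particular, if* (A1)–(A3) *hold and $\rho(C)>\frac12-\frac1{2m}$, then $\theta_n\to\theta$ a.s.*

PROOF. Theorem 3 gives $V_n+S_n=O(\lambda_{\max}(R_n)^{m\kappa})$. Since $m\kappa<1$, the first bound in (8) implies $\lambda_{\max}(R_n)=O(\overline\lambda_n)$. On the event considered, the second bound then gives $\lambda_{\min}(R_n)\ge\underline\lambda_n/3$ for large $n$. Finally, $|\tilde\theta_n|^2\le V_n/\lambda_{\min}(R_n)$. □

**4. Consistency for stationary regressors.** Inequality (9) is close to an equality only when the new information arrives in the direction of the current error. Stationary regressors supply information in all of their $r$ directions at once, and this allows us to discount $r-1$ of them.

THEOREM 5. *Assume* (A1)–(A3), *that $r\ge1$, and that $n^{-1}\sum_{k<n}u_ku_k^{\mathrm T}$ converges a.s. If $\rho(C)>(1-\kappa)/2$ with $0<\kappa<1/(q+1)$, then*

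$$|\theta_n-\theta|^2=O(n^{(q+1)\kappa-1})\qquad\text{a.s.}$$

*In particular, ELS is strongly consistent if $\rho(C)>\frac12-\frac1{2(q+1)}$.*

The theorem applies, for example, to ARMAX models with a stable autoregressive part and stationary ergodic input and noise, whenever (A1)–(A3) hold.

PROOF. We work on a fixed sample path. By (A3) and (6), $\operatorname{tr}R_n=O(n)$, so that $\log\Delta_n\le m\log n+O(1)$. Fix $\eta>0$ and set $W_n=\kappa S_n+n^\eta$. By (7), $V_n\le W_n$ for large $n$.

Fix a small $\delta>0$ and put $h=\log(1+\delta)$. The constants $K$ below do not depend on $\delta$. Let $n<n'$ be two consecutive large terms of the sequence $\lfloor(1+\delta)^i\rfloor$, and define

$$A=R_n^{-1/2}(R_{n'}-R_n)R_n^{-1/2},\qquad t=\operatorname{tr}A,\qquad\ell=\log\det(I+A)=\log(\Delta_{n'}/\Delta_n).$$

We claim that

$$(11)\qquad\log(W_{n'}/W_n)\le\kappa\big(\ell-(r-1)h\big)+K\delta^{1/4}\ell+\eta\log(n'/n).$$

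Suppose first that $t>\sqrt\delta$. By (9), $(1-\kappa a_k)W_{k+1}\le(1+1/k)^\eta W_k$. Together with (10), this gives $\log(W_{n'}/W_n)\le\kappa\ell+\eta\log(n'/n)$. Here $\ell\ge\log(1+t)\ge\sqrt\delta/2$, so that $h\le2\sqrt\delta\,\ell$, and (11) follows.

Suppose now that $t\le\sqrt\delta$. The limit of $n^{-1}\sum u_ku_k^{\mathrm T}$ is positive definite by (A3). On the $r$-dimensional subspace $R_n^{1/2}(\mathbb R^r\times\{0\})$, the Rayleigh quotient of $A$ therefore tends uniformly to $\delta>h$. By the minimax principle, $A$ has at least $r$ eigenvalues larger than $h$. Thus $t\ge h$ and

$$(12)\qquad\lambda_{\max}(A)\le t-(r-1)h .$$

We next show that the error changes little over the block. For $n\le j\le n'$, identity (4) gives

$$R_j(\tilde\theta_j-\tilde\theta_n)=\sum_{k=n}^{j-1}\varphi_k\,c^{\mathrm T}\mathbf w_k-\sum_{k=n}^{j-1}\varphi_ke_{k+1}-(R_j-R_n)\tilde\theta_n .$$

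We bound the three terms in the norm $\|\cdot\|_{R_n^{-1}}$. The first is at most $K\sqrt{tW_{n'}}$, by the Cauchy–Schwarz inequality and (7). The second is $O(\sqrt{\log n})$, by Lemma 1(iii) and $R_j\le2R_n$. It is thus at most $\sqrt{tW_{n'}}$ for large $n$. The third is at most $t\sqrt{V_n}$. Since $R_j\ge R_n$, we conclude that

$$\|\tilde\theta_j-\tilde\theta_n\|_{R_n}\le K\sqrt{tW_{n'}} .$$

Now write $s_{k+1}=\tilde\theta_n^{\mathrm T}\varphi_k+(\tilde\theta_{k+1}-\tilde\theta_n)^{\mathrm T}\varphi_k$. Minkowski's inequality gives

$$\sqrt{S_{n'}-S_n}\le\sqrt{\lambda_{\max}(A)V_n}+Kt\sqrt{W_{n'}},$$

whence $S_{n'}-S_n\le(\lambda_{\max}(A)+Kt^{3/2})W_{n'}$. For small $\delta$ it follows that

$$\log(W_{n'}/W_n)\le\kappa\lambda_{\max}(A)+Kt^{3/2}+\eta\log(n'/n).$$

Together with (12) and $\ell\ge t-t^2/2$, this proves (11).

Sum (11) over the blocks and let $\delta\to0$. Since $W_n$ is nondecreasing,

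$$\limsup_{n\to\infty}\frac{\log W_n}{\log n}\le\kappa(m-r+1)+\eta=(q+1)\kappa+\eta .$$

The hypothesis on $\rho(C)$ is strict, so we may apply this with a slightly smaller $\kappa$ and a small $\eta$. We obtain $V_n+S_n=O(n^{(q+1)\kappa})=o(n)$. By (8) and (A3), $\liminf\lambda_{\min}(R_n)/n>0$, and the result follows. □

**5. Necessity of the condition.**

5.1. *Statement and construction of the input.*

THEOREM 6. *Let $r\ge2$, let $C$ satisfy* (A2) *and $\rho(C)<\frac12-\frac1{2r}$, and let the $e_n$ be independent standard Gaussian variables. For any $b$ and any initial values, there exist $\varepsilon>0$ and a bounded deterministic sequence $\{u_n\}$ in $\mathbb R^r$ such that* (A3) *holds and*

$$\limsup_{n\to\infty}|\theta_n-\theta|\ge\varepsilon\qquad\text{a.s.}$$

*Moreover, for some integer $L$, the matrices $\sum_{k=n}^{n+L}u_ku_k^{\mathrm T}$ are uniformly positive definite for large $n$.*

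The idea is to make (9) nearly an equality. We excite one direction at a time, and between two such phases we turn the error toward a direction that has not yet been excited. The next proposition achieves this for the linearized mean dynamics.

PROPOSITION 7. *Under the assumptions of Theorem 6, there exist an integer $\Lambda\ge16$, distinct frequencies $\omega_1,\ldots,\omega_r\in(0,\pi)$ and a step function $G$ on $[1,\Lambda]$, with positive definite $r\times r$ values, having the following properties.*

(i) *The matrix $Q(t)=I+\int_1^tG$ satisfies $Q(\Lambda)=\Lambda I$.*

(ii) *Let $X=\operatorname{diag}(\operatorname{Re}1/C(e^{i\omega_l}))$, and let $\Phi$ be the propagator from $1$ to $\Lambda$ of*

$$(13)\qquad Q\dot\beta=-G^{1/2}XG^{1/2}\beta .$$

*Then $M=\sqrt\Lambda\,\Phi$ satisfies $|Mv|\ge|v|$ for all $v$. If $v$ is uniform on the unit sphere, then $\varrho\stackrel{\rm def}{=}\mathbb E\log|\Phi v|>0$.*

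The proof is in Appendix A. Set $n_j=\Lambda^j$, and call $[n_j,n_{j+1})$ the $j$th *epoch*. Let $O_0,O_1,\ldots$ be independent Haar distributed orthogonal matrices, independent of the noise. Put $u_0=0$ and, in epoch $j$,

$$(14)\qquad u_k=O_j\,G(k/n_j)^{1/2}\zeta_k,\qquad\zeta_k=\sqrt2\,(\cos\omega_1k,\ldots,\cos\omega_rk)^{\mathrm T}.$$

The partial sums of $\zeta_k\zeta_k^{\mathrm T}-I$ are bounded. Hence, whatever the values of the $O_j$, the input has the stated excitation property and

$$(15)\qquad\sum_{k<n}u_ku_k^{\mathrm T}=n_jO_jQ(n/n_j)O_j^{\mathrm T}+O(j),\qquad n_j\le n\le n_{j+1}.$$

Condition (A3) follows, because $\sum_{k<n}u_k\mathbf e_k^{\mathrm T}=o(n)$ and $n^{-1}\sum_{k<n}\mathbf e_k\mathbf e_k^{\mathrm T}\to I$ a.s. We will prove Theorem 6 for the random input (14). By Fubini's theorem, almost every realization of $\{O_j\}$ then provides a deterministic input.

5.2. *The error from one epoch to the next.* Given $\varepsilon>0$ and $J\ge1$, let $\tau$ be the first $n\ge n_J$ at which one of the following fails:

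$$(16)\qquad|\tilde\theta_n|\le\varepsilon,\qquad|e_n|\vee|w_n|\le\log n,\qquad|\theta_n-\theta_{n-1}|\le n^{-1}\log^2n .$$

Write $(R^{uu}_n,R_n^{ue})$ for the first $r$ rows of $R_n$, and define

$$Z_n=R_n^{uu}\tilde b_n+R_n^{ue}\tilde c_n,\qquad Y_j=Z_{n_j}/\sqrt{n_j},\qquad P_j=|R^{ue}_{n_j}|/\sqrt{n_j}.$$

Let $\mathcal G_j$ be generated by the $e_k$ with $k\le n_j$ and the $O_i$ with $i<j$. From now on, $K\ge1$ denotes a deterministic constant that does not depend on $\varepsilon$, $J$ or $j$.

PROPOSITION 8. *Let $\varepsilon$ be small enough. For all large $j$ there are $\mathcal G_{j+1}$-measurable variables $\nu_j$ and $\Xi_j$ with the following properties.*

(i) *Given $\mathcal G_j$ and $O_j$, the vector $\nu_j$ is centered Gaussian, and its covariance has trace at least $1/K$.*

(ii) *$\Xi_j\ge1+|\nu_j|$ and $\mathbb E[\Xi_j^2\mid\mathcal G_j]\le K$.*

(iii) *On $\{\tau>n_{j+1}\}$,*

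$$(17)\qquad|Y_{j+1}-O_jMO_j^{\mathrm T}Y_j-\nu_j|\le K\varepsilon(|Y_j|+P_j+\Xi_j),$$

$$(18)\qquad P_{j+1}\le P_j/3+K(|Y_j|+\Xi_j).$$

The proof is in Appendix B. We now show that the noise eventually starts the growth described in Proposition 7. The argument follows the usual pattern for nonconvergence to unstable points (cf. Pemantle [12]). As in Furstenberg's theory of random matrix products [3], the random rotations make the growth rate independent of the starting direction.

PROOF OF THEOREM 6. *Step 1: reduction to $\tau$.* Suppose that $\limsup|\tilde\theta_n|<\varepsilon$. By (3),

$$w_{n+1}+c^{\mathrm T}\mathbf w_n=\tilde b_{n+1}^{\mathrm T}u_n+\tilde c_{n+1}^{\mathrm T}(\mathbf e_n+\mathbf w_n).$$

The filter $1/C$ has summable coefficients. For small $\varepsilon$ we therefore have, a.s., $w_n=O(\sqrt{\log n})$ and $\sum_{k\le n}w_k^2\le K\varepsilon^2n+O(1)$. By (15), $\liminf\lambda_{\min}(R_n)/n>0$. Consequently

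$$\theta_{n+1}-\theta_n=R_n^{-1}\varphi_n\hat e_{n+1}=O(n^{-1}\log n),$$

and (16) holds for all large $n$. It thus suffices to find $\varepsilon$ such that $\tau<\infty$ a.s. for every $J$.

*Step 2: elimination of $P_j$.* With the constant $K$ of Proposition 8, set $U_j=(P_j-4K|Y_j|)^+$. By (17) and $|Mv|\ge|v|$,

$$|Y_{j+1}|\ge|Y_j|-\Xi_j-K\varepsilon(|Y_j|+P_j+\Xi_j).$$

Combine this with (18), assuming $24K^2\varepsilon\le1$. After enlarging $K$, we have on $\{\tau>n_{j+1}\}$

$$(19)\qquad U_{j+1}\le U_j/2+K\Xi_j,\qquad|Y_{j+1}-O_jMO_j^{\mathrm T}Y_j-\nu_j|\le K\varepsilon(|Y_j|+U_j+\Xi_j).$$

We now keep $K$ fixed. By the strong law for martingales, the Cesàro means of $\Xi_j$ have upper limit at most $\sqrt K$. On $\{\tau=\infty\}$ we therefore have $U_j\le L_0\stackrel{\rm def}{=}3K^{3/2}$ infinitely often. By Lévy's zero–one law, it suffices to find $p>0$ such that, for large $j$,

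$$(20)\qquad\mathbb P(\tau<\infty\mid\mathcal G_j)\ge p/2\quad\text{on }\{\tau>n_j,\ U_j\le L_0\}.$$

*Step 3: choice of constants.* Let $\chi_i=\log(|MO_i^{\mathrm T}Y_i|/|Y_i|)$, with any fixed unit vector in place of $Y_i$ if $Y_i=0$. Given $\mathcal G_i$, this variable has the law of $\log|Mv|$. The $\chi_i$ are thus i.i.d., bounded and nonnegative, with mean $\frac12\log\Lambda+\varrho$. Choose $H\ge1$ so that the event

$$E_1=\Big\{\Xi_{j+l}\le H2^l\ \text{ and }\ \sum_{i=j+1}^{j+l}\chi_i\ge\frac l2(\log\Lambda+\varrho)-H\ \text{ for all }l\ge1\Big\}$$

has probability at least $1/2$ given $\mathcal G_{j+1}$. Set $\eta=(1-e^{-\varrho/4})/2$ and $L_1=6He^H/\eta$, and write $a=O_jMO_j^{\mathrm T}Y_j$.

By Proposition 8(i) and the symmetry of $\nu_j$, the event $\{a^{\mathrm T}\nu_j\ge0,\ |\nu_j|\ge2L_1+2\}$ has probability at least $2p$ given $\mathcal G_j$, for some constant $p>0$. Put $H'=\sqrt{K/p}$. By Chebyshev's inequality,

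$$E_0=\{|a+\nu_j|\ge|a|\vee(2L_1+2),\ \Xi_j\le H'\}$$

has probability at least $p$ given $\mathcal G_j$. None of these constants depends on $\varepsilon$. We take $\varepsilon$ so small that

$$K\varepsilon\le\eta,\qquad K^2\varepsilon\le1,\qquad K\varepsilon(L_0+KH')\le1 .$$

*Step 4: growth.* Suppose that $U_j\le L_0$, that $E_0\cap E_1$ occurs and that $\tau=\infty$. By (19), $|Y_{j+1}|\ge|a+\nu_j|-|a|/2-1\ge L_1$ and $K\varepsilon U_{j+1}\le1$. For $l\ge1$ we also have $U_{j+l}\le U_{j+1}+KH2^l$, and hence

$$|Y_{j+l+1}|\ge(e^{\chi_{j+l}}-\eta)|Y_{j+l}|-3H2^l .$$

If $|Y_{j+l}|\ge L_1e^{-H}4^{l-1}$, the last term is at most $\eta|Y_{j+l}|$, so that $|Y_{j+l+1}|\ge e^{\chi_{j+l}-\varrho/4}|Y_{j+l}|$. Since $\sqrt\Lambda\ge4$, induction on $l$ gives

$$|Y_{j+l+1}|\ge L_1e^{-H}\big(\sqrt\Lambda\,e^{\varrho/4}\big)^l,\qquad l\ge0 .$$

However, (16) implies $Z_n=O(n\log n)$, that is, $Y_i=O(i\Lambda^{i/2})$. This contradiction shows that $\tau<\infty$ on $E_0\cap E_1$, which proves (20). □

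5.3. *The best constant.* Let $\rho_m$ be the infimum of the numbers $\rho$ such that ELS is strongly consistent for every model (1) with $m$ parameters that satisfies (A1)–(A3) and $\rho(C)>\rho$.

COROLLARY 9. *For $m\ge4$,*

$$\frac12-\frac1{2(m-2)}\le\rho_m\le\frac12-\frac1{2m}.$$

PROOF. The upper bound is Corollary 4. For $C(z)=(1+az)^2$ with $0\le a<1$, the number $\rho(C)$ is continuous in $a$. It equals $1$ at $a=0$ and is negative for $a$ near $1$, so it takes every value in $(0,1)$. Apply Theorem 6 with $q=2$ and $r=m-2$. □

## APPENDIX A: PROOF OF PROPOSITION 7

The function $\operatorname{Re}1/C(e^{i\omega})$ is even and continuous, with mean $1/C(0)=1$. We may therefore choose $\omega_0\in(0,\pi)$ at which its value $x$ lies in $(0,\frac12-\frac1{2r})$. Put $\kappa=1-2x$, so that $1/r<\kappa<1$.

We first study the equation

$$(21)\qquad Q\dot\beta=-x\dot Q\beta$$

along polygonal paths $Q$ of positive definite matrices with $\dot Q\ge0$. Its propagator does not depend on the parametrization. If $Q$ is replaced by $D^{\mathrm T}QD$, with $D$ constant and invertible, then $D\beta$ solves the original equation.

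*A path that turns the error.* Let $\Pi_1,\Pi_2$ be two noncommuting orthogonal projections. Let $B$ be the polygonal path with vertices $0$, $\Pi_1$, $\Pi_1+\Pi_2$, $2I$. The path $Q=I+hB$ joins $I$ to $\mu I$, where $\mu=1+2h$. As $h\to0$, its propagator is

$$N=(1-2xh)I+h^2\int(xB\dot B+x^2\dot BB)\,dt+O(h^3).$$

Only the second segment contributes to $\int(B\dot B-\dot BB)\,dt$. Hence

$$N-N^{\mathrm T}=h^2x(1-x)(\Pi_1\Pi_2-\Pi_2\Pi_1)+O(h^3).$$

Fix $h>0$ so small that $N$ is not a scalar matrix. Then $Nv$ is not parallel to $v$ for some $v$. Conjugating by orthogonal matrices, we obtain for each $l<r$ a path $Q_l$ from $I$ to $\mu I$ whose propagator $N_l$ has a nonzero $(l+1,l)$ entry.

*The full path.* Let $T>1$, and let $D_l$ be the diagonal matrix whose first $l$ entries are $T$ and whose other entries are $1$. For $l=1,\ldots,r$, proceed as follows.

- Move along the segment from $\mu^{l-1}D_{l-1}^2$ to $\mu^{l-1}D_l^2$. This multiplies the $l$th coordinate of $\beta$ by $T^{-2x}$. It therefore sends $D_{l-1}\beta_{\rm old}$ to $D_l\beta_{\rm new}=A_lD_{l-1}\beta_{\rm old}$, where $A_l$ multiplies the $l$th coordinate by $T^\kappa$.
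- If $l<r$, follow the path $\mu^{l-1}D_lQ_lD_l$. This multiplies $D_l\beta$ by $N_l$.

The resulting path joins $I$ to $\Lambda I$, where $\Lambda=\mu^{r-1}T^2$, and its propagator is

$$\Phi=T^{-1}A_rN_{r-1}A_{r-1}\cdots N_1A_1 .$$

As $T\to\infty$, the matrix $T^{-\kappa}A_l$ tends to the projection on the $l$th axis. The $(r,1)$ entry of $\Phi$ is therefore equivalent to $T^{r\kappa-1}\prod_l(N_l)_{l+1,l}$. Since $r\kappa>1$, we have $\|\Phi\|\to\infty$. For $v$ uniform on the sphere,

$$\mathbb E\log|\Phi v|\ge\log\|\Phi\|+\mathbb E\log|v_1| ,$$

and the last term is finite. We fix $T$ so that the right-hand side is positive and $\Lambda$ is an integer not smaller than $16$.

*Perturbation.* Parametrize the path by $t=\operatorname{tr}Q/r\in[1,\Lambda]$. Replace $Q(t)$ by $(1-\eta)Q(t)+\eta tI$ with $\eta>0$, and set $G=\dot Q$, which is now positive definite. Choose distinct frequencies $\omega_l$ close to $\omega_0$. As $\eta\to0$ and $\omega_l\to\omega_0$, the coefficients of (13) converge uniformly to those of (21). The inequality $\mathbb E\log|\Phi v|>0$ therefore persists, and we may also assume that $I-2X\ge0$. Along (13),

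$$\frac d{dt}\beta^{\mathrm T}Q\beta=\beta^{\mathrm T}G^{1/2}(I-2X)G^{1/2}\beta\ge0 ,$$

which gives $\Lambda|\Phi v|^2\ge|v|^2$. □

## APPENDIX B: PROOF OF PROPOSITION 8

We average over the fast oscillations by summation by parts, in the manner that is classical for recursions with a slowly varying parameter; see [1]. Fix a large $j$ and an integer $n<\tau$ with $n_j\le n\le n_{j+1}$. All sums in $k$ run over $n_j\le k<n$, and $O(\cdot)$ denotes deterministic bounds. Put $F_k=O_jG(k/n_j)^{1/2}$, so that $u_k=F_k\zeta_k$.

*Averaging.* Call a sequence *slow* if it is bounded and its total variation over the range of summation is $O(j^2)$. The sequence $F_k$ is slow, and so is $\theta_k$, by (16). Let $g$ be slow, let $v=w$ or $v=e$, and let $0\le l\le q$. Shifting the index and using (16), we get

$$(22)\qquad\sum g_ke^{i\omega k}v_{k+1-l}=e^{il\omega}\sum g_ke^{i\omega k}v_{k+1}+O(j^3).$$

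For fixed $\omega\notin2\pi\mathbb Z$, summation by parts gives

$$(23)\qquad\sum g_ke^{i\omega k}=O(j^2).$$

Let $C_k$ be the noise polynomial with the estimated coefficients $c-\tilde c_k$. Then $C_k(e^{i\omega})=C(e^{i\omega})+O(\varepsilon)$, so $1/C_k(e^{i\omega})$ is slow when $\varepsilon$ is small. Equation (3) can be rewritten as

$$w_{k+1}+(c-\tilde c_{k+1})^{\mathrm T}\mathbf w_k=\tilde b_{k+1}^{\mathrm T}u_k+\tilde c_{k+1}^{\mathrm T}\mathbf e_k .$$

Multiply this by $g_ke^{i\omega k}/C_k(e^{i\omega})$, sum over $k$, and apply (22). The result is

$$(24)\qquad\sum g_ke^{i\omega k}w_{k+1-l}=\sum\frac{g_ke^{i\omega(k+l)}}{C_k(e^{i\omega})}\big(\tilde b_k^{\mathrm T}u_k+\tilde c_k^{\mathrm T}\mathbf e_k\big)+O(j^3).$$

For each $p\le r$, apply (24) with $\omega=\omega_p$ and with $g_k$ equal to $\sqrt2$ times the $p$th column of $F_k$. Take real parts and add over $p$. By (23), the products of different frequencies are negligible. By (22), the terms in $\tilde c_k^{\mathrm T}\mathbf e_k$ form a martingale, up to an error $O(j^3)$. We obtain, for $1\le l\le q$,

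$$(25)\qquad\sum u_kw_{k+1-l}=\sum F_k\big(X^{(l)}+O(\varepsilon)\big)F_k^{\mathrm T}\tilde b_k+\mu_n^{(l)}+O(j^3).$$

Here $X^{(l)}=\operatorname{diag}\operatorname{Re}\big(e^{il\omega_p}/C(e^{i\omega_p})\big)$, and $\mu_n^{(l)}=\sum\gamma^{(l)}_ke_{k+1}$ with adapted coefficients satisfying $|\gamma_k^{(l)}|\le K\varepsilon$. We set these coefficients to zero for $k\ge\tau$. Note that $\sum_lc_lX^{(l)}=I-X$.

*The noise terms.* Define

$$\bar Q_k=n_jO_jQ(k/n_j)O_j^{\mathrm T},\qquad B_k=F_k(I-X)F_k^{\mathrm T}\bar Q_k^{-1},\qquad\Psi_k=(I+B_{n_{j+1}-1})\cdots(I+B_k),$$

with $\Psi_{n_{j+1}}=I$, and put

$$\nu_j=-n_{j+1}^{-1/2}\sum_{k=n_j}^{n_{j+1}-1}\Psi_{k+1}u_ke_{k+1}.$$

Since $B_k=O(1/n_j)$, the matrices $\Psi_k$ and their inverses are bounded. They depend only on $O_j$, and $\sum|u_k|^2$ over the epoch is of order $n_j$. This proves (i).

Consider the finitely many martingales $\varepsilon^{-1}\mu^{(l)}_n$, $1\le l\le q$, and $\sum_{k=n_j}^{n-1-l}u_{k+l}e_{k+1}$, $0\le l\le q$. Let $\Xi_j$ be $1+|\nu_j|$ plus $n_j^{-1/2}$ times the sum of their maximal norms over the epoch. Doob's inequality gives (ii).

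*The recursion.* Put $H_n=n_j^{-1/2}\sum|\tilde b_k|$. By (4),

$$Z_{k+1}-Z_k=u_k(c^{\mathrm T}\mathbf w_k-e_{k+1}),\qquad R^{ue}_{k+1}-R^{ue}_k=u_k(\mathbf e_k+\mathbf w_k)^{\mathrm T}.$$

For large $j$ the errors $O(j^3)$ are smaller than $\varepsilon\sqrt{n_j}$. Hence (25) gives

$$(26)\qquad\frac{|Z_n|}{\sqrt{n_j}}\le|Y_j|+K(H_n+\Xi_j),\qquad\frac{|R^{ue}_n|}{\sqrt{n_j}}\le P_j+K(H_n+\Xi_j).$$

We have $\tilde b_n=(R_n^{uu})^{-1}(Z_n-R_n^{ue}\tilde c_n)$, and $R^{uu}_n=\bar Q_n+O(j)$ by (15). Therefore

$$\sqrt{n_j}\,|\tilde b_n|\le K(|Y_j|+\varepsilon P_j+H_n+\Xi_j),$$

and Gronwall's lemma yields $H_n\le K(|Y_j|+\varepsilon P_j+\Xi_j)$. Insert this in the second bound of (26) at $n=n_{j+1}$. Since $\Lambda^{-1/2}\le1/4$, we obtain (18) for small $\varepsilon$.

Now put $\Sigma_j=|Y_j|+P_j+\Xi_j$. The same bounds show that

$$\tilde b_n=\bar Q_n^{-1}Z_n+O(\varepsilon\Sigma_j/\sqrt{n_j}).$$

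Using (25) once more, we find, uniformly in $n$,

$$Z_n=Z_{n_j}+\sum B_kZ_k-\sum u_ke_{k+1}+O(\varepsilon\Sigma_j\sqrt{n_j}).$$

By Gronwall's lemma,

$$Z_{n_{j+1}}=\Psi_{n_j}Z_{n_j}+\sqrt{n_{j+1}}\,\nu_j+O(\varepsilon\Sigma_j\sqrt{n_j}).$$

Finally, if $\beta$ solves (13), then $Z=Q\beta$ solves $\dot Z=G^{1/2}(I-X)G^{1/2}Q^{-1}Z$, whose propagator is $\Lambda\Phi$. The product $\Psi_{n_j}$ is the Euler approximation of this propagator with step $1/n_j$, conjugated by $O_j$. Thus $\Psi_{n_j}=\Lambda O_j\Phi O_j^{\mathrm T}+O(1/n_j)$. Dividing by $\sqrt{n_{j+1}}$ gives (17). □
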